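\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Line shape and coherence of the output of a guided atom laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the coherence properties of the wave emitted by a guided atomic beam at
thermal equilibrium, once a slice of the beam has expanded and released its interaction
energy. In the one-dimensional classical field model the emitted spectrum and the
first order correlation function are obtained exactly, for any interaction strength,
from the ground state of a quartic oscillator. Repulsion multiplies the coherence length
inside the guide by a factor strictly between one and two, but it always shortens the
coherence length of the output. It removes the far field intensity fluctuations of a long
slice altogether. The solution also solves the classical limit of the Yang--Yang equation
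in closed form. We deduce a cut-off free formula for the spectrum of the quantum gas across
the quasi-condensate crossover, with a proved relative error of order
$(mg^2/\hbar^2k_BT)^{1/3}$, uniformly in momentum, $g$ being the coupling constant.
\end{abstract}

\noindent{\bf Pacs:} 03.75.Pp, 05.30.Jp, 02.30.Ik

\medskip

A degenerate atomic beam in a narrow guide is a natural candidate for a continuous atom
laser. Its coherence at thermal equilibrium was analysed by Castin, Dum, Mandonnet,
Minguzzi and Carusotto \cite{Castin}. They treated the transversally condensed gas as a
one-dimensional classical field and mapped its correlation functions onto a quartic
oscillator in two dimensions, as in \cite{SSF}. They found that repulsion reduces the
intensity fluctuations and, numerically, that it increases the coherence length by at most a
factor two. Equal-time correlations of the quantum gas have since been obtained from the
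Bethe ansatz \cite{local,lengths}, and the classical field limit has been established in a
finite volume \cite{rigorous}.

These results describe the dense beam at one instant. A user of the laser receives the atoms
later, when the gas has expanded and its interaction energy has become kinetic energy. The
momentum distribution is then the distribution of rapidities \cite{release}, which is now
measured \cite{exp}. In the crossover between the ideal gas and the quasi-condensate it has been
available, to our knowledge, only from the numerical solution of a nonlinear integral equation,
even in the classical field approximation \cite{DelVecchio}.

We show here that the oscillator of \cite{Castin} also solves this dynamical problem.
Section \ref{sec:model} reduces the emitted spectrum to the growth rate of a linear equation
driven by the thermal field. In section \ref{sec:exact} we find a stationary law for this
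equation, which gives the spectrum exactly, Eqs.(\ref{eq:n},\ref{eq:main}). We deduce the
coherence function of the output, Eq.(\ref{eq:Gout}), and order the coherence lengths of the
problem, Eq.(\ref{eq:order}). In section \ref{sec:quantum} we extend the solution to the quantum
gas, replacing the validity criterion $k_BT\gg|\mu|$ of \cite{Castin} by the error bound
Eq.(\ref{eq:quantum}), and we apply it to time-dependent intensity correlations. Open questions
are listed in section \ref{sec:concl}.

\section{The thermal beam and its release}\label{sec:model}

\subsection{Model and units}\label{sub:model}

In the rest frame of the beam the classical field has the Boltzmann weight $e^{-\beta E}$, with
$\beta=1/k_BT$ and
\begin{equation}
E=\int dz\left[\frac{\hbar^2}{2m}|\partial_z\psi|^2+\frac g2|\psi|^4-\mu|\psi|^2\right],
\qquad g>0 .
\end{equation}
We introduce
\begin{equation}
\ell=\left(\frac{\hbar^4}{2m^2gk_BT}\right)^{1/3},\quad
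E_\ell=\frac{\hbar^2}{2m\ell^2},\quad
\nu=\frac{\mu}{E_\ell},\quad
\eta=\frac{E_\ell}{k_BT}=\left(\frac{mg^2}{2\hbar^2k_BT}\right)^{1/3},
\end{equation}
and set $z=\ell x$, $\psi=u/(\eta\ell)^{1/2}$. Wave vectors are in units of $1/\ell$ and times
in units of $\hbar/E_\ell$. Then $\beta E=\int dx\,[\,|u'|^2+U(|u|^2)]$ with $U(s)=s^2-\nu s$,
and the oscillator of \cite{Castin} is
\begin{equation}
{\cal H}=-\partial_u\partial_{\bar u}+U(|u|^2).
\end{equation}
Its ground state $\phi$, of energy $\varepsilon$, is a positive function of the intensity
$s=|u|^2$:
\begin{equation}
-(s\phi')'+(s^2-\nu s)\phi=\varepsilon\phi,\qquad \phi(0)=1 .
\label{eq:osc}
\end{equation}
It is smooth in $s$ and $\nu$, and it decays with its derivatives faster than any exponential.

In an infinite guide $u(x)$ is an ergodic diffusion process in the `time' $x$. Its Fokker--Planck
equation is
\begin{equation}
\partial_xP=-\phi\,({\cal H}-\varepsilon)\,(P/\phi),
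\label{eq:FP}
\end{equation}
and its unique stationary density is proportional to $\phi^2$. We call
$\bar s=\langle|u|^2\rangle=-\partial_\nu\varepsilon$ the mean intensity. The linear density is
$\rho=\bar s/(\eta\ell)$, and the interaction parameter of \cite{Castin} is $\chi=4\bar s^3$.
The ideal classical field of the same density has the coherence length
$l_0=\rho\lambda^2/2\pi=2\bar s\,\ell$, where $\lambda$ is the thermal de Broglie wavelength. The
interacting field has the coherence length $l_c=\ell/\kappa_1$, where $\varepsilon+\kappa_1$ is the
lowest level of $\cal H$ with unit angular momentum.

We shall need the fact that
\begin{equation}
\alpha(s)\equiv-\phi'(s)/\phi(s)\quad\mbox{is strictly increasing.}
\label{eq:concave}
\end{equation}
For any real constant $c$, the function $s\,e^{-cs}\phi\,(\alpha-c)$ vanishes at $0$ and at $\infty$.
By Eq.(\ref{eq:osc}) its derivative is $e^{-cs}\phi\,[c^2s-c-U(s)+\varepsilon]$, which has at most two
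zeros. By Rolle's theorem $\alpha$ takes the value $c$ at most once on $(0,\infty)$. It is therefore
strictly monotone, and it increases because $\phi$ decays faster than any exponential. Note also that
$\alpha(0)=\varepsilon$.

\subsection{Release of a slice of the beam}\label{sub:release}

We keep the slice $0<x<L$ of the thermal field and let it expand along the guide according to
$i\partial_tu=-\partial_x^2u+2|u|^2u$. Consider, for real $k$, the Zakharov--Shabat equation
\begin{equation}
v'=\frac{ik}{2}\,v+u(x)\,\bar v
\label{eq:ZS}
\end{equation}
with the initial field $u(x)$. It is a real linear system on $\mathbb C=\mathbb R^2$ with unit
determinant. Its solution reads $v(L)=a\,v(0)+\tilde a\,\bar v(0)$ with $|a|^2-|\tilde a|^2=1$, so
the norm of the transfer matrix lies between $|a|$ and $2|a|$.

We use two standard results of inverse scattering theory \cite{ZM}. For smooth and rapidly
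decaying initial data,
\begin{equation}
\lim_{t\to\infty}4\pi t\,|u(2kt,t)|^2=\ln|a(k)|^2,\qquad
\int\frac{dk}{2\pi}\ln|a(k)|^2=\int dx\,|u|^2 .
\label{eq:ZM}
\end{equation}
Thus $\ln|a(k)|^2$ is the far field intensity and the asymptotic momentum distribution. Our slice is
not smooth. We smooth it on a short scale and remove the smoothing after taking $t\to\infty$, which is
possible because $a$ depends continuously on $u$ in the $L^1$ norm. The sum rule extends to such data.

The quantities to be calculated are the spectrum emitted per unit length of beam and its Fourier
transform:
\begin{equation}
r(k)=\lim_{L\to\infty}\frac1L\ln|a(k)|^2,\qquad
G_{\rm out}(x)=\int\frac{dk}{2\pi}\,r(k)\,e^{ikx}.
\label{eq:defr}
\end{equation}
The occupation number of the emitted mode $k$ is $r(k)/\eta$. The function $G_{\rm out}$ is the long time
value of $L^{-1}\int dx'\,\langle\bar u(x',t)u(x'+x,t)\rangle$ for a long slice. At $t=0$ this same
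quantity is the correlation function $g_1$ of \cite{Castin}.

\section{Exact spectrum of the released field}\label{sec:exact}

Define
\begin{equation}
n(k)=\int_0^\infty dR\;\phi(R^2)\,\exp\left[-(k^2-\nu)R-\frac23R^3\right].
\label{eq:n}
\end{equation}
Our central result is that, for all real $\nu$ and $k$, the limit in Eq.(\ref{eq:defr}) exists almost
surely and in mean square, and that
\begin{equation}
r(k)=\partial_\nu\ln n(k).
\label{eq:main}
\end{equation}
The derivative also acts on $\phi$. We prove this in \S\ref{sub:how} without using the Bethe ansatz.

\subsection{How to calculate the growth rate}\label{sub:how}

Let $v\neq0$ solve Eq.(\ref{eq:ZS}), and set
\begin{equation}
I(x)=1+\int_0^x|v|^2,\qquad \delta=-\frac{v^2}{I},\qquad R=|\delta|=\frac{I'}{I}.
\label{eq:delta}
\end{equation}
With $w=u+\delta$ and $\sigma=u+w$, Eq.(\ref{eq:ZS}) gives the closed equation
\begin{equation}
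\delta'=b,\qquad b=ik\delta-R\sigma .
\label{eq:drift}
\end{equation}
Any initial value $\delta(0)\neq0$ is obtained in this way, and Eq.(\ref{eq:delta}) shows that $\delta$
stays finite and non-zero for all $x\geq0$. The pair $(u,\delta)$ is thus a Markov process. Its
Fokker--Planck equation is Eq.(\ref{eq:FP}), taken at fixed $\delta$, with the additional term
$-\mbox{div}(bP)=-\partial_\delta(bP)-\partial_{\bar\delta}(\bar bP)$.

We claim that a stationary solution is
\begin{equation}
P=\phi(|u|^2)\,Q(u,w)\,\phi(|w|^2),\qquad
Q=\frac1R\exp\left[kY-\frac R2|\sigma|^2-(k^2-\nu)R-\frac{R^3}6\right],
\label{eq:P}
\end{equation}
where $\sigma\bar\delta=X+iY$, that is $X=|w|^2-|u|^2$ and $Y=2\,\mbox{Im}(u\bar\delta)$.

To check this, note first that $\partial_{\bar u}Q=bQ$ at fixed $\delta$. The terms containing first
derivatives of $\phi(|w|^2)$ therefore cancel. Using ${\cal H}\phi=\varepsilon\phi$ for the second
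derivatives, stationarity reduces to
\begin{equation}
\frac{\partial_u\partial_{\bar u}Q}{Q}+U(|w|^2)-U(|u|^2)=\mbox{div}\,b+(\ln Q)^{\displaystyle\cdot},
\label{eq:check}
\end{equation}
where the dot is the derivative along $\dot\delta=b$ at fixed $u$. On the left we have
\begin{equation}
\frac{\partial_u\partial_{\bar u}Q}{Q}=|b|^2-2R,\qquad
U(|w|^2)-U(|u|^2)=X\left[\frac{|\sigma|^2+R^2}{2}-\nu\right].
\end{equation}
On the right, $\mbox{div}\,b=-2R-X/R$. Also $\dot R=-X$, $\dot\sigma=b$ and
$\dot Y=\mbox{Im}[(\sigma-\delta)\bar b]$, so that
\begin{equation}
(\ln Q)^{\displaystyle\cdot}=k\,\mbox{Im}(\sigma\bar b)-k\,\mbox{Im}(\delta\bar b)-R\,\mbox{Re}(\sigma\bar b)
+X\left[\frac{|\sigma|^2+R^2}{2}+k^2-\nu+\frac1R\right].
\end{equation}
The first term equals $-k^2X$, and the next two add up to $|b|^2$. This proves Eq.(\ref{eq:check}).

Since $|Y|\leq R|\sigma|$, we have
\begin{equation}
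0<Q\leq R^{-1}e^{\nu R-R^3/6}.
\label{eq:Qbound}
\end{equation}
Hence $P$ is normalizable, and $Q$ and $RQ$ are kernels of bounded operators on $L^2(\mathbb C)$. A
probability density that solves the stationary Fokker--Planck equation of a well-posed, non-exploding
process is an invariant law of that process \cite{EK}. From now on we draw $(u,\delta)$ at $x=0$ with the
law $P$.

The $u$-marginal of $P$ is invariant for the thermal field, so it is proportional to $\phi^2$. This means
that $\phi$ is an eigenvector of $Q$. We read the eigenvalue at $u=0$, where $Y=0$ and $|\sigma|=R$:
\begin{equation}
\int d^2w\;Q(u,w)\,\phi(|w|^2)=2\pi\,n(k)\,\phi(|u|^2).
\end{equation}
Exchanging $u$ and $w$ in $Q$ amounts to changing the sign of $k$, and $n$ is even. So $\phi$ is also a left
eigenvector with the same eigenvalue. As $\partial_\nu Q=RQ$, the Hellmann--Feynman theorem gives
\begin{equation}
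\langle R\rangle_P=\partial_\nu\ln n(k).
\label{eq:HF}
\end{equation}

It remains to identify $\langle R\rangle_P$ with $r(k)$. By the ergodic theorem,
$x^{-1}\ln I=x^{-1}\int_0^xR$ converges almost surely. The limit has the mean $\langle R\rangle_P$, and it
is positive because $R>0$. On the other hand $u$ is ergodic with $\langle|u|\rangle<\infty$, so Oseledets'
theorem \cite{Arnold} applies: the transfer matrix grows at a non-random rate $\gamma\geq0$, and every
non-zero solution $v$ has the rate $\gamma$ or $-\gamma$. The rate of $I$ is then $2\gamma$ or $0$. Being
positive, it equals $2\gamma$. Therefore $r=2\gamma=\langle R\rangle_P$, which is Eq.(\ref{eq:main}).
Finally $0\leq\ln|a|\leq\int_0^L|u|$, so all moments of $L^{-1}\ln|a|^2$ are bounded and the convergence
also holds in mean square.

\subsection{A second form of the solution}\label{sub:second}

Consider the Laplace transform of the ground state with respect to the intensity,
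\begin{equation}
F(p)=\int_0^\infty ds\;\phi(s)\,e^{-ps}.
\end{equation}
It is an entire function. Integration by parts gives $F=1/p-\varepsilon/p^2+O(p^{-3})$ in any half-plane
$\mbox{Re}\,p\geq-A$, and this expansion can be differentiated in $p$ and $\nu$. We show that
\begin{equation}
n(k)=|F(ik)|^2 .
\label{eq:square}
\end{equation}

Eq.(\ref{eq:osc}) transforms into $F''+(p^2+\nu)F'+(p-\varepsilon)F=0$. With $V=k^2-\nu$, the function
$y(k)=e^{i(k^3/3-\nu k)/2}F(-ik)$ then obeys
\begin{equation}
y''+\left(\tfrac14V^2+\varepsilon\right)y=0 .
\label{eq:y}
\end{equation}
The Wronskian $\mbox{Im}(\bar yy')$ is constant, and it equals $1/2$ by the behaviour at large $k$. Writing
$\theta=\arg F(-ik)$, this reads
\begin{equation}
|y|^2\,(V+2\theta')=1 .
\label{eq:wronskian}
\end{equation}
In particular $y$ and $\bar y$ are independent, and $F$ has no zero on the imaginary axis.

The functions $|y|^2$, $y^2$, $\bar y^2$ span the solutions of
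$N'''+(V^2+4\varepsilon)N'+2kVN=0$. For $N(k)=M(V)$ this equation is satisfied if
\begin{equation}
4(V+\nu)M'''+6M''+(V^2+4\varepsilon)M'+VM=0 .
\end{equation}
Take $M=\int_0^\infty f(R)e^{-VR}dR$. After integration by parts, the left-hand side is minus the Laplace
transform of
\begin{equation}
(Rf')'+4R^3f'+(6R^2+4\nu R^3+4\varepsilon R)f .
\end{equation}
For $f=\Phi(R)e^{-2R^3/3}$ this expression is
$e^{-2R^3/3}[(R\Phi')'-4R(R^4-\nu R^2-\varepsilon)\Phi]$, which vanishes for $\Phi=\phi(R^2)$ by
Eq.(\ref{eq:osc}). So $n$ is a combination of $|y|^2$, $y^2$ and $\bar y^2$. At large $k$ both $k^2n$ and
$k^2|y|^2$ tend to $1$, whereas $k^2y^2$ keeps rotating. This proves Eq.(\ref{eq:square}).

Next, $F$ has no zero for $\mbox{Re}\,p\geq0$. If $\nu\leq0$ then $\varepsilon>0$, and $\phi$ decreases by
Eq.(\ref{eq:concave}). Hence $\int|\phi'|=1$, and $pF=1+\int\phi'e^{-ps}ds$ cannot vanish for
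$\mbox{Re}\,p>0$. When $\nu$ increases, zeros can neither cross the imaginary axis nor come from infinity in
the right half-plane.

For $\eta\geq0$ we define the operator
\begin{equation}
D_\eta f(k)=\frac1\pi\int_0^\infty dq\;\frac{2f(k)-f(k+q)-f(k-q)}{q^2+\eta^2}.
\label{eq:D}
\end{equation}
The function $D_0f$ is minus the normal derivative of the Poisson integral of $f$. Now
$\ln|F(\kappa-ik)|^2$ is harmonic for $\kappa>0$, and it differs from $-\ln[(\kappa+1)^2+k^2]$ by a bounded
function. It is therefore the Poisson integral of $\ln n$, and the Cauchy--Riemann equations give
$2\theta'=D_0\ln n$. Eq.(\ref{eq:wronskian}) becomes
\begin{equation}
\frac1{n(k)}=k^2-\nu+D_0\ln n(k).
\label{eq:classYY}
\end{equation}
This is the classical limit of the Yang--Yang equation \cite{DelVecchio}. Eqs.(\ref{eq:n}) and
(\ref{eq:square}) solve it in closed form.

\subsection{Coherence of the output}\label{sub:results}

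We shall use repeatedly the following sign rule. If a function vanishes at $0$ and at $\infty$, and if its
derivative is first positive and then negative, the function is positive.

{\bf Line shape.} Let $\Xi(s)=\partial_\nu\ln\phi(s)$. Differentiating Eq.(\ref{eq:osc}) gives
\begin{equation}
(s\phi^2\,\Xi')'=(\bar s-s)\,\phi^2,\qquad \Xi(0)=0 .
\label{eq:Xi}
\end{equation}
So $\Xi$ follows from $\phi$ by quadratures, and it increases by the sign rule. By Eq.(\ref{eq:main}), $r(k)$
is the mean of the increasing function $R+\Xi(R^2)$ with the weight that appears in Eq.(\ref{eq:n}). This weight
shifts to smaller $R$ when $|k|$ grows. The emitted line therefore has a single maximum, at $k=0$.

The two known limits are recovered. For $\nu\to-\infty$, Eq.(\ref{eq:n}) is dominated by small $R$ and $r$
reduces to the Lorentzian $1/(k^2+|\nu|)$. For $\nu\to+\infty$, the WKB form
$\ln\phi(R^2)\simeq\nu R-2R^3/3$ and the saddle point method give
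$\ln n\simeq(2\nu-k^2)^{3/2}/3$ for $k^2<2\nu$. Then $r\simeq(2\nu-k^2)^{1/2}$, which is the semicircle of the
weakly interacting ground state \cite{LL}.

{\bf First order coherence.} We have $r(k)={\cal A}(ik)+{\cal A}(-ik)$, where ${\cal A}=\partial_\nu\ln F$ is
analytic for $\mbox{Re}\,p\geq0$ and behaves as $\bar s/p+O(p^{-2})$. Consequently
\begin{equation}
\int_0^\infty dx\;G_{\rm out}(x)\,e^{-px}=\partial_\nu\ln F(p),\qquad G_{\rm out}(0)=\bar s .
\label{eq:Gout}
\end{equation}
The value at $x=0$ agrees with the sum rule in Eq.(\ref{eq:ZM}). By Scheff\'e's lemma the mean spectrum of a finite
slice then converges to $r$ in $L^1$, which justifies the interpretation of $G_{\rm out}$ given in
\S\ref{sub:release}.

The zeros $p_j$ of $F$ are simple, since $F$ solves a second order equation, and each vertical strip contains
finitely many of them. Shifting the contour of the inverse transform to a line $\mbox{Re}\,p=-A$ free of zeros gives
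\begin{equation}
G_{\rm out}(x)=-\sum_{\mathrm{Re}\,p_j>-A}(\partial_\nu p_j)\,e^{p_jx}+O(e^{-Ax}).
\end{equation}
No $p_j$ is real, because $\phi>0$. The coherence of the output thus decays through damped oscillations, whereas
$g_1$ in the guide is a sum of real exponentials.

{\bf Coherence lengths.} We define $l_{\rm out}=\ell\int_0^\infty G_{\rm out}\,dx/G_{\rm out}(0)$. For the ideal gas
this is the decay length $l_0$. For every $\chi>0$,
\begin{equation}
l_{\rm out}<l_0<l_c<2\,l_0 .
\label{eq:order}
\end{equation}

To prove the first inequality, note from Eq.(\ref{eq:Xi}) that $s\phi^2(\bar s-\Xi')$ has the derivative
$s\phi^2(1-2\bar s\alpha)$. By Eq.(\ref{eq:concave}) and the sign rule, $\Xi(s)<\bar s\,s$ for $s>0$. Moreover
$\phi(s/2)^2/\phi(s)$ increases, since its logarithmic derivative is $\alpha(s)-\alpha(s/2)$. The mean of $s$ with
the weight $\phi(s)$ is therefore smaller than its mean with the weight $\phi(s/2)^2$, which is $2\bar s$. From
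Eq.(\ref{eq:Gout}) at $p=0$ we conclude that
\begin{equation}
\frac{l_{\rm out}}{\ell}=\frac{\int\phi\,\Xi\,ds}{\bar s\int\phi\,ds}
<\frac{\int s\,\phi\,ds}{\int\phi\,ds}<2\bar s .
\end{equation}

For the other two inequalities, write the lowest state of unit angular momentum as $u\,f_1(s)$ with $f_1>0$. It
obeys $(s^2f_1')'=s(U-\varepsilon-\kappa_1)f_1$. Set $\tau=s\,(f_1'/f_1-\phi'/\phi)$. Direct differentiation gives
\begin{align}
(s f_1\phi\,\tau)'&=s f_1\phi\,(\alpha-\kappa_1),\\
\left[s^{1/2}f_1\phi\,(1+2\tau)\right]'&=\tfrac12\,s^{-1/2}f_1\phi\,(1-4\kappa_1s),\\
(s\phi^2\tau)'&=\phi^2\,(s\alpha-\kappa_1s-\tau^2).
\end{align}
The sign rule applied to the first two lines yields $-1/2<\tau<0$. We integrate the third line and use
$\langle s\alpha\rangle=1/2$, the average being taken with the weight $\phi^2$:
\begin{equation}
\kappa_1\bar s=\tfrac12-\langle\tau^2\rangle .
\end{equation}
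Hence $1/4<\kappa_1\bar s<1/2$, which completes the proof of Eq.(\ref{eq:order}).

The factor two found in \cite{Castin} is thus a strict bound for all $\chi$, but this gain does not survive the
release. For $\chi\gg1$ the semicircle gives $l_{\rm out}\simeq l_0/\chi^{1/2}$, which is of the order of the
healing length.

{\bf Intensity fluctuations.} The far field of the ideal gas is a Gaussian speckle, with a normalized second order
correlation equal to $2$ however long the slice. For any $\chi>0$, the mean square convergence proved in
\S\ref{sub:how} and the positivity of $r$ give instead
\begin{equation}
\lim_{L\to\infty}\frac{\langle(\ln|a(k)|^2)^2\rangle}{\langle\ln|a(k)|^2\rangle^2}=1 .
\end{equation}
Inside the guide the corresponding ratio $g_2(0)/g_1^2(0)$ reaches $1$ only as $\chi\to\infty$ \cite{Castin}.

\section{The quantum gas}\label{sec:quantum}

\subsection{An error bound for the emitted spectrum}\label{sub:bound}

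We now replace $\psi$ by the field operator, which gives the Lieb--Liniger gas \cite{LL}. Let $\epsilon_{\rm YY}(k)$
be the Yang--Yang pseudo-energy and $\Lambda=\ln(1+e^{-\beta\epsilon_{\rm YY}})$. The thermal density of rapidities
is ${\cal N}_q(k)/2\pi$, with ${\cal N}_q=\eta^{-1}\partial_\nu\Lambda$ \cite{YY}. This is the occupation number of
the emitted mode $k$ \cite{release}.

We write $\Lambda=B(E_q)$ with $B(E)=-\ln(1-e^{-E})$, so that $\beta\epsilon_{\rm YY}=E_q-\Lambda$. In our units
the Yang--Yang kernel is $\eta/[\pi(k^2+\eta^2)]$, and the Yang--Yang equation takes the bosonic form \cite{Wadati}
\begin{equation}
E_q/\eta=k^2-\nu+D_\eta B(E_q).
\label{eq:YY}
\end{equation}
We take from \cite{YY} that the solution exists, that it is smooth, and that $E_q-\eta k^2$ and $\partial_\nu E_q$
are bounded functions of $k$.

Our result is the following. For $\nu$ in any bounded interval and $\eta\to0$,
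\begin{equation}
{\cal N}_q(k;\nu)=\left.\frac{r(k)/n(k)}{e^{\eta/n(k)}-1}\right|_{\nu_*}\,[1+O(\eta)],
\qquad \nu_*=\nu-\frac{2\,\zeta(1/2)}{\sqrt\pi}\,\sqrt\eta\,,
\label{eq:quantum}
\end{equation}
{\it uniformly in all real $k$}. For $\eta k^2\ll1$ this is the classical spectrum $r/\eta$. At large $k$ it is the
Bose distribution, so no energy cut is needed. The shift of $\nu$ is the Hartree--Fock energy of the density
$\zeta(1/2)/\lambda$ by which the Bose law differs from the classical one. Since $\mu/k_BT=\eta\nu$, the condition
$\eta\ll1$ is a quantitative form of $k_BT\gg|\mu|$, and it remains meaningful at $\mu=0$.

To prove Eq.(\ref{eq:quantum}) we construct an approximate solution of Eq.(\ref{eq:YY}) and then use a maximum
principle. Write $B(E)=h(E)-\ln E$, with $h(E)=\ln[E/(1-e^{-E})]$. For $j\geq1$ and $E\geq0$ one has
$|h^{(j)}(E)|\leq C_j(1+E)^{-j}$. Let $H$ be $D_0$ applied to the function $k\mapsto h(k^2)$. The difference
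$h(k^2)-\ln(1+k^2)$ is bounded with all its derivatives, and $D_0\ln(1+k^2)=-2/(1+k^2)$. So $H$ is even and bounded
with all its derivatives. An integration by parts gives
\begin{equation}
H(0)=\frac4\pi\int_0^\infty dq\left[\frac1{e^{q^2}-1}-\frac1{q^2}\right]=\frac{2\,\zeta(1/2)}{\sqrt\pi}.
\end{equation}
With $n$ evaluated at $\nu_*=\nu-\sqrt\eta\,H(0)$, the trial function is
\begin{equation}
E_0=\frac{\eta}{n(k)}+\eta^{3/2}\left[H(\sqrt\eta\,k)-H(0)\right].
\end{equation}
By Eq.(\ref{eq:classYY}), $E_0/\eta-k^2+\nu=D_0[\ln n+h(\eta k^2)]$. The residual of Eq.(\ref{eq:YY}) is therefore
\begin{align}
{\cal R}&\equiv E_0/\eta-k^2+\nu-D_\eta B(E_0)=(D_0-D_\eta)\left[\ln n+h(\eta k^2)\right]-D_\eta\tilde f,
\label{eq:res}\\
\tilde f&=h(E_0)-h(\eta k^2)-\ln(nE_0/\eta).
\end{align}

We call a function regular if it and its $\nu$-derivative are bounded together with their first two $k$-derivatives,
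uniformly in $k$, $\nu$ and small $\eta$. Watson's lemma applied to Eq.(\ref{eq:n}) gives an expansion
$n=k^{-2}+\nu_*k^{-4}+\ldots$ that can be differentiated term by term. Hence $1/n-k^2$, $k^2n$ and
$\ln[(1+k^2)n]$ are regular. We draw three consequences.
\begin{itemize}
\item $E_0-\eta k^2$ is $\eta$ times a regular function.
\item $nE_0/\eta-1=\eta^{3/2}\,k^2n\,[H(\sqrt\eta k)-H(0)]/(\eta k^2)$ is $\eta^{3/2}$ times a regular function. In
particular $E_0\geq\eta(1+k^2)/C$.
\item $h(E_0)-h(\eta k^2)=(E_0-\eta k^2)\int_0^1h'(E_\xi)\,d\xi$, with $E_\xi=\eta k^2+\xi(E_0-\eta k^2)$. Here
$h'(E_\xi)$ is regular, by the bounds on $h^{(j)}$ and because $|\partial_kE_\xi|^2\leq C\eta(1+E_\xi)$.
\end{itemize}
So $\tilde f$ is $\eta$ times a regular function. Now Eq.(\ref{eq:D}) implies
\begin{equation}
|(D_0-D_\eta)f|\leq\frac\eta2\sup|f''|,\qquad
|D_\eta f|\leq\frac1\pi\left(\sup|f''|+4\sup|f|\right).
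\end{equation}
The second derivatives of $\ln n$, $\partial_\nu\ln n$ and $h(\eta k^2)$ are bounded. Eq.(\ref{eq:res}) thus gives
\begin{equation}
|{\cal R}|+|\partial_\nu{\cal R}|\leq C\eta .
\label{eq:resbound}
\end{equation}
We choose $C$ so that this holds on a slightly larger interval of $\nu$.

Consider the difference $B(E_0(k;\nu))-B(E_q(k;\nu+C\eta))$, which vanishes at infinity. Suppose that it has a
positive maximum. At that point $D_\eta$ of the difference is non-negative, and $E_0<E_q$ because $B$ decreases.
Subtracting Eq.(\ref{eq:YY}) from the definition of $\cal R$ gives ${\cal R}<-C\eta$, in contradiction with
Eq.(\ref{eq:resbound}). The same argument applies with the opposite signs, so that
\begin{equation}
E_0(k;\nu+C\eta)\leq E_q(k;\nu)\leq E_0(k;\nu-C\eta).
\end{equation}
As $\partial_\nu E_0=O(\eta)$, we obtain $E_q-E_0=O(\eta^2)$. Together with $E_0\geq\eta/C$ this gives
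\begin{equation}
e^{E_q}-1=(e^{E_0}-1)\,[1+O(\eta)].
\label{eq:coef}
\end{equation}

Finally we differentiate with respect to $\nu$, using $\partial_\nu E=-(e^E-1)\,\partial_\nu B(E)$. With the linear
operator ${\cal K}=D_\eta+(e^{E_q}-1)/\eta$ we find
\begin{equation}
{\cal K}\,\partial_\nu B(E_q)=1,\qquad
{\cal K}\,\partial_\nu B(E_0)=1-\partial_\nu{\cal R}
-\frac{e^{E_q}-e^{E_0}}{e^{E_0}-1}\,\frac{\partial_\nu E_0}{\eta}=1+O(\eta),
\end{equation}
by Eqs.(\ref{eq:resbound},\ref{eq:coef}). If $f$ vanishes at infinity and ${\cal K}f\geq0$, then $f\geq0$, since
${\cal K}f$ would be negative at a negative minimum. Therefore
$\partial_\nu B(E_0)=[1+O(\eta)]\,\partial_\nu B(E_q)$ uniformly in $k$. We have $\partial_\nu E_0=-\eta r/n$, and
replacing $E_0$ by $\eta/n$ in $e^{E_0}-1$ causes a relative error $O(\eta^{3/2})$. This proves
Eq.(\ref{eq:quantum}).

\subsection{Time-dependent intensity correlations in the guide}\label{sub:time}

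This subsection, unlike the previous ones, relies on the hypothesis of generalized hydrodynamics. In that theory the
connected density correlation function at large distances and times is \cite{DS}
\begin{equation}
\int\frac{dk}{2\pi}\,{\cal N}_q\,(1-\vartheta)\,(\partial_\mu\epsilon_{\rm YY})^2\,\delta(x-v_{\rm eff}t),
\qquad \vartheta=1-e^{-\Lambda},\qquad v_{\rm eff}=-\frac{\partial_k\Lambda}{\partial_\nu\Lambda}.
\end{equation}
In the classical limit $\Lambda\simeq\ln(n/\eta)$, $1-\vartheta\simeq\eta/n$ and
$-\partial_\mu\epsilon_{\rm YY}\simeq r/\eta$. Our solution then makes the result explicit:
\begin{equation}
\langle|u(x,t)|^2|u(0,0)|^2\rangle-\bar s^2\simeq\int\frac{dk}{2\pi}\,\frac{r^3}{n}\,\delta(x-v_{\rm eff}t),
\qquad v_{\rm eff}=-\frac{\partial_kn}{\partial_\nu n}.
\label{eq:Szt}
\end{equation}

Two sum rules provide a check. Differentiating Eq.(\ref{eq:classYY}) shows that the symmetric operator $D_0+1/n$ maps
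$r$ to $1$, $\partial_\nu r$ to $r^2/n$, and $\partial_k(rv_{\rm eff})$ to $2-(rv_{\rm eff})^2/n$. Multiplying the last
two relations by $r$ and integrating gives
\begin{equation}
\int\frac{dk}{2\pi}\frac{r^3}{n}=\partial_\nu\bar s,\qquad
\int\frac{dk}{2\pi}\frac{r^3}{n}\,v_{\rm eff}^2=2\bar s .
\end{equation}
The first is the integral of the connected equal-time function $g_2$ of \cite{Castin}. The second is the $f$-sum rule.

\subsection{Relation to earlier results}

The Bethe ansatz gives the local correlations \cite{local} and the correlation lengths \cite{lengths} of the quantum
gas before release, in terms of integral equations. Eq.(\ref{eq:classYY}) was obtained in \cite{DelVecchio} as a
semiclassical limit of the quantum theory and was solved numerically. Here the spectrum is derived from the classical
Gibbs measure itself, and the equation is solved explicitly.

The closest exact result concerns the Ablowitz--Ladik lattice. Its thermal density of states was found through a
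mapping to random matrices \cite{Spohn,GM}, and Grava and Mazzuca expressed it with a double confluent Heun function
\cite{GM}. Eq.(\ref{eq:y}) is a continuum counterpart of their equation. Our method is different. It also provides the
stationary law Eq.(\ref{eq:P}), the link with the ground state $\phi$, and the quantum estimate Eq.(\ref{eq:quantum}).

The connection between the far field of a random input and a Lyapunov exponent, with the resulting reduction of speckle,
is discussed for optical speckle fields in \cite{speckle}. The classical solvable examples of localization involve white
noise \cite{Halperin}. The thermal field treated here is neither white nor Gaussian.

Several of our tools are borrowed. The map $u\mapsto w$ is the double commutation form of the B\"acklund transformation
\cite{Teschl}, and the exponent of $Q$ is essentially its generating function \cite{CZ}. That such a function yields a
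kernel commuting with a quantum Hamiltonian is the idea of Pasquier and Gaudin \cite{PG}. O'Connell used it to construct
coupled diffusions \cite{OConnell}. The passage from Eq.(\ref{eq:osc}) to the inverted quartic potential
Eq.(\ref{eq:y}) is the equivalence of Buslaev and Grecchi \cite{BG}, and Eq.(\ref{eq:square}) is related to the product
formula of \cite{HL}. Sign arguments of the kind leading to Eq.(\ref{eq:concave}) and to the bounds on $l_c$ are
standard for radial Schr\"odinger equations \cite{Martin}.

\section{Conclusion and outlook}\label{sec:concl}

The ground state of the quartic oscillator, which gives the static properties of a guided thermal beam, also gives the
spectrum and the coherence function of the wave that the beam emits. The solution is exact in the classical field model
for all interaction strengths. Repulsion stabilizes the far field intensity of a long slice completely, but it lowers
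the coherence length of the output below that of an ideal gas of the same density. For the quantum gas the same function
gives the whole emitted spectrum with a controlled relative error.

Some questions remain open. We have not obtained the field correlation function at finite times, and
Eq.(\ref{eq:Szt}) rests on generalized hydrodynamics. The estimate Eq.(\ref{eq:quantum}) is proved for bounded $\nu$,
that is across the crossover, but not uniformly as $\chi\to\infty$. Finally, the transversally excited atoms have been
left out, as in the interacting model of \cite{Castin}.

\begin{thebibliography}{99}
\bibitem{Castin} Y. Castin, R. Dum, E. Mandonnet, A. Minguzzi and I. Carusotto, J. Mod. Opt. {\bf 47}, 2671 (2000).
\bibitem{SSF} D. J. Scalapino, M. Sears and R. A. Ferrell, Phys. Rev. B {\bf 6}, 3409 (1972).
\bibitem{local} K. V. Kheruntsyan, D. M. Gangardt, P. D. Drummond and G. V. Shlyapnikov, Phys. Rev. Lett. {\bf 91},
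040403 (2003).
\bibitem{lengths} K. K. Kozlowski, J. M. Maillet and N. A. Slavnov, arXiv:1011.3149; O. I. P\^a\c{t}u and
A. Kl\"umper, arXiv:1211.4200.
\bibitem{rigorous} M. Lewin, P. T. Nam and N. Rougerie, J. \'Ec. polytech. Math. {\bf 2}, 65 (2015); J. Fr\"ohlich,
A. Knowles, B. Schlein and V. Sohinger, Commun. Math. Phys. {\bf 356}, 883 (2017).
\bibitem{release} B. Sutherland, Phys. Rev. Lett. {\bf 80}, 3678 (1998); A. S. Campbell, D. M. Gangardt and
K. V. Kheruntsyan, Phys. Rev. Lett. {\bf 114}, 125302 (2015).
\bibitem{exp} J. M. Wilson {\it et al.}, Science {\bf 367}, 1461 (2020); L. Dubois {\it et al.}, Phys. Rev. Lett.
{\bf 133}, 113402 (2024).
\bibitem{DelVecchio} G. Del Vecchio Del Vecchio, A. Bastianello, A. De Luca and G. Mussardo, SciPost Phys. {\bf 9},
002 (2020), arXiv:2002.01423.
\bibitem{ZM} V. E. Zakharov and S. V. Manakov, Sov. Phys. JETP {\bf 44}, 106 (1976); P. Deift and X. Zhou,
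Commun. Pure Appl. Math. {\bf 56}, 1029 (2003).
\bibitem{EK} Echeverr\'{\i}a's theorem: S. N. Ethier and T. G. Kurtz, {\it Markov Processes} (Wiley, 1986),
Chapter 4, Theorem 9.17. We apply it on $\mathbb C\times(\mathbb C\setminus\{0\})$, with smooth test functions of
compact support.
\bibitem{Arnold} L. Arnold, {\it Random Dynamical Systems} (Springer, 1998), Chapter 3.
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. {\bf 130}, 1605 (1963).
\bibitem{YY} C. N. Yang and C. P. Yang, J. Math. Phys. {\bf 10}, 1115 (1969); T. C. Dorlas, J. T. Lewis and
J. V. Pul\'e, Commun. Math. Phys. {\bf 124}, 365 (1989).
\bibitem{Wadati} M. Wadati, J. Phys. Soc. Jpn. {\bf 54}, 3727 (1985).
\bibitem{DS} B. Doyon and H. Spohn, SciPost Phys. {\bf 3}, 039 (2017), arXiv:1705.08141; J. De Nardis and M. Panfil,
SciPost Phys. {\bf 1}, 015 (2016).
\bibitem{Spohn} H. Spohn, arXiv:2107.04866.
\bibitem{GM} T. Grava and G. Mazzuca, arXiv:2107.02303.
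\bibitem{speckle} S. Derevyanko and E. Small, arXiv:1202.6000.
\bibitem{Halperin} H. L. Frisch and S. P. Lloyd, Phys. Rev. {\bf 120}, 1175 (1960); B. I. Halperin, Phys. Rev.
{\bf 139}, A104 (1965).
\bibitem{Teschl} G. Teschl, Proc. Amer. Math. Soc. {\bf 126}, 2873 (1998).
\bibitem{CZ} E. Corrigan and C. Zambon, Nonlinearity {\bf 19}, 1447 (2006).
\bibitem{PG} V. Pasquier and M. Gaudin, J. Phys. A {\bf 25}, 5243 (1992); see also V. B. Kuznetsov, M. Salerno and
E. K. Sklyanin, solv-int/9908002.
\bibitem{OConnell} N. O'Connell, {\it Stochastic B\"acklund transformations}, in S\'eminaire de Probabilit\'es XLVII
(Springer, 2015).
\bibitem{BG} V. Buslaev and V. Grecchi, J. Phys. A {\bf 26}, 5541 (1993).
\bibitem{HL} M. Halln\"as and E. Langmann, J. Math. Anal. Appl. {\bf 426}, 1012 (2015).
\bibitem{Martin} H. Grosse and A. Martin, {\it Particle Physics and the Schr\"odinger Equation} (Cambridge University
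Press, 1997).
\end{thebibliography}
\end{document}
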